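\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{corollaryABC}[theoremABC]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Pp}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fS}{\mathfrak S}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
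\newcommand{\RFC}{\mathrm{RFC}}
\newcommand{\RFH}{\mathrm{RFH}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\SH}{\check{\mathrm{SH}}}

\begin{document}

\title{Lagrange multipliers on Riemann surfaces:\\
a TQFT on the Rabinowitz--Floer complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Rabinowitz action functional changes sign under time reversal, but it is not additive under concatenation of loops. Products on Rabinowitz--Floer homology have therefore been imported from other homology theories. We define them on the Rabinowitz--Floer complex itself. The Lagrange multiplier becomes a one-form on a Riemann surface. It follows the gradient flow along cylinders and obeys Kirchhoff's law where cylinders meet. For every Liouville domain this yields a genus zero topological quantum field theory in which Poincar\'e duality holds on chain level.

The construction applies to Hamiltonian delay equations of contact type as well, and it produces periodic delay orbits of prescribed energy. We prove that the resulting ring is the one which Cieliebak and Oancea obtain from $V$-shaped Hamiltonians.
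\end{abstract}

\tableofcontents

\section{Introduction}

In 1978 Rabinowitz~\cite{Rab78} found periodic orbits of prescribed energy by treating their period as a Lagrange multiplier. Let $M$ be the completion of a Liouville domain $(W,\lambda)$, with Liouville vector field $\Lambda$, and let $H$ be a Hamiltonian with zero level $\Sigma=\p W$. For a loop $v$ in $M$ and $\tau\in\R$ his functional is
\[
 -\int v^*\lambda+\tau\Hh_0(v),\qquad \Hh_0(v):=\int_0^1H(v(t))\,dt .
\]
Its Floer homology was constructed by Cieliebak and Frauenfelder~\cite{CF09}. The \textbf{time reversal}
\[
 w=(v,\tau)\mapsto\bar w:=(v(-\,\cdot),-\tau)
\]
changes the sign of the functional, so the chain complex satisfies Poincar\'e duality. However, the functional is not additive under concatenation. The known unital product lives on a different complex, that of $V$-shaped Hamiltonians, which has lost the symmetry. Frauenfelder and Weber~\cite[\S1.2]{FW22} ask for a topological quantum field theory (TQFT) defined on Rabinowitz--Floer homology directly, with Poincar\'e duality on chain level, and extending to Hamiltonian delay equations. In this article we construct such a theory.

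The idea is to regard the one-form $\tau\,dt$, and not the number $\tau$, as the multiplier. We cut a punctured sphere into cylinders, called necks, and compact pieces, called cores. Along the necks the multiplier follows the gradient flow. On a core it is a \emph{closed} one-form. This forces \textbf{Kirchhoff's law}: the multipliers of the necks leaving a core add up to zero. That law is exactly what makes the action additive. No puncture is singled out as an output. We call a surface with this structure a \textbf{network}.

We allow the following non-local constraints. The Hamiltonian $H$ is specified in Section~\ref{sec:geometry}.

\begin{hypothesis}[Contact type]\label{hyp}
The \textbf{constraint} is $\Hh=\Hh_0+\Pp$, where $\Pp$ is a delay function (Definition~\ref{def:delay}) independent of $\tau$, and
\[
 \inf_v\,\bigl(d\Hh(v)\Lambda-\Hh(v)\bigr)>0 .
\]
\end{hypothesis}

Examples are $\Pp=0$ and $\Pp(v)=\int_0^1P(v(t),v(t-d))\,dt-c$ for compactly supported $P$ and large $c$. The constraints satisfying Hypothesis~\ref{hyp} form a convex set.

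A \textbf{datum} $\fa=(\Hh,\Ff)$ consists of a constraint and a delay function $\Ff$, which serves as a perturbation. Its action functional is
\[
 \Aa_\fa(v,\tau):=-\int v^*\lambda+\tau\Hh(v)+\Ff(v,\tau).
\]
The \textbf{reversed datum} $\bar\fa$ has constraint $\Hh(v(-\,\cdot))$ and perturbation $-\Ff(\bar w)$, so that $\Aa_{\bar\fa}(\bar w)=-\Aa_\fa(w)$. A datum is \textbf{regular} if $\Aa_\fa$ is Morse with Morse--Smale gradient flow. Arbitrarily small $\Ff$ achieve this.

The complex $\RFC(\fa)$ consists of the formal sums of critical points whose actions are bounded below. A \textbf{bounded tensor} is a $\Z_2$-valued function of $k$ critical points such that, for each $c\in\R$, only finitely many tuples in its support have all actions $\ge c$. Bounded tensors are multilinear forms on the complexes, and they form a complex themselves.

\begin{theoremABC}[TQFT on chain level]\label{thm:A}
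Let $\fa_1,\dots,\fa_k$ be regular data, $k\ge1$. There are regular networks $\fS$ with these data at the punctures. The number of rigid solutions on $\fS$ is a bounded tensor $T_\fS(x_1,\dots,x_k)$. It is a cycle and has the following properties.
\begin{itemize}
\item[\rm(i)] {\bf Duality.} The tensor of the translation invariant cylinder is the pairing $\langle x,\bar y\rangle=\delta_{xy}$. It identifies $\RFC(\bar\fa)$ with the continuous dual complex of $\RFC(\fa)$. Renumbering the punctures of $\fS$ permutes the arguments of $T_\fS$. These identities hold on chain level.
\item[\rm(ii)] {\bf Invariance.} The homology class of $T_\fS$ depends only on $\fa_1,\dots,\fa_k$.
\item[\rm(iii)] {\bf Gluing.} Let the last datum of $\fS$ be the reverse of the first datum of $\fS'$, and let at least one other puncture be present. Then the contraction
\[
 \sum_yT_\fS(x_1,\dots,x_{k-1},y)\,T_{\fS'}(\bar y,x_2',\dots,x'_l)
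\]
is a finite sum. It is homologous to the tensor of any regular network with the remaining $k+l-2$ data.
\item[\rm(iv)] {\bf Filtration.} If $\fa_i=(\Hh_0,\Ff_i)$ and $\delta>0$, one can choose $\fS$ so that $T_\fS(x_1,\dots,x_k)\ne0$ implies $\sum_i\Aa_{\fa_i}(x_i)\le\delta+\sum_i\sup|\Ff_i|$.
\end{itemize}
\end{theoremABC}

To read off the TQFT, put $\fa$ at $p$ punctures and $\bar\fa$ at $q$ punctures. This gives the chain map
\begin{equation}\label{eq:operation}
 x_1\otimes\dots\otimes x_p\mapsto\sum T_\fS(x_1,\dots,x_p,\bar y_1,\dots,\bar y_q)\;y_1\otimes\dots\otimes y_q
\end{equation}
into a completed tensor power of $\RFC(\fa)$, namely the bounded tensors in the $\bar y_j$. The cases $(p,q)=(0,1),(2,1),(1,2),(1,0)$ are the unit, product, coproduct and counit. By (i) the cylinder is the identity. By (ii) and (iii), any two connected genus zero composites with the same inputs and outputs are chain homotopic. These are the axioms of a commutative Frobenius algebra.

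The same network defines an operation with $q$ inputs and $p$ outputs on $\RFC(\bar\fa)$, and that operation \emph{equals} the transpose of~\eqref{eq:operation}. So Poincar\'e duality exchanges product and coproduct on chain level. Cylinders with two different data give homotopy equivalences which intertwine all operations up to homotopy. Thus the ring $\RFH:=\mathrm H(\RFC(\fa))$ is the same for all regular data, with or without delay.

\begin{theoremABC}[Comparison]\label{thm:B}
The ring $\RFH$ is isomorphic to the $V$-shaped symplectic homology $\SH(\Sigma)$ with the pair-of-pants product of Cieliebak and Oancea. For the constraint $\Hh_0$ the isomorphism comes from isomorphisms in all action windows.
\end{theoremABC}

\begin{corollaryABC}[Periodic orbits with delay]\label{cor:C}
Assume Hypothesis~\ref{hyp}. If $\dim\SH(\Sigma)\neq\dim\mathrm H_*(\Sigma)$, then the Hamiltonian delay equation
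\begin{equation}\label{eq:delay}
 \dot v=\tau J\nabla\Hh(v),\qquad\Hh(v)=0,
\end{equation}
has a non-constant $1$-periodic solution. If $\dim\SH(\Sigma)=\infty$, there are solutions with arbitrarily large $|\tau|$.
\end{corollaryABC}

The first assertion applies to $M=\R^{2n}$, where $\SH(\Sigma)=0$, and is then a version with delay of Rabinowitz's theorem. The second applies for instance to $M=T^*S^n$. See~\cite{CF09,CFO10} for these computations.

\begin{remark}[Earlier work]
The additive isomorphism between Rabinowitz--Floer homology and $\SH$ is due to Cieliebak, Frauenfelder and Oancea~\cite{CFO10}. The product on $\SH$ is from~\cite{CO18}, and its Frobenius algebra structure from~\cite{CHO20,CO24}. The duality of the Rabinowitz complex, without products, is recorded in~\cite{CHO20}. Abbondandolo and Merry~\cite{AM18} pass to extended phase space and leave a unital product there open. The proposal of~\cite{Fra22,FW22} is to eliminate the multiplier by restricting to $\Hh_0^{-1}(0)$. Konrad~\cite{Kon25} constructs that Floer homology when $\Lambda$ is a gradient, and defers the product to later work. Hamiltonian delay equations are studied in~\cite{AFS19,AFS20}. The delayed Rabinowitz functional of~\cite{Fra23} has the same critical points as an undelayed one.

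We borrow several ideas. A multiplier which is a one-form occurs in the symplectic vortex equations~\cite{CGS00}. Bounding the multiplier by means of the Liouville field goes back to~\cite{CF09}, and for Hamiltonians growing at infinity to~\cite{CFO10,AS09}. Our perturbations are cylinder functions as in~\cite{KM07}. The triangular isomorphism in Theorem~\ref{thm:B} is modeled on the use of the Legendre transform in~\cite{AS06}.
\end{remark}

\begin{remark}[Scope]
We work without gradings and in genus zero. We compare the product, but not the counit, with that of~\cite{CHO20}. We do not construct the full hierarchy of higher homotopies. The Fredholm and gluing theorems of Floer theory are quoted, and Section~\ref{sec:Fredholm} checks that their proofs apply.
\end{remark}

\begin{convention}[Notation]
Coefficients are $\Z_2$, and $S^1=\R/\Z$. We write $u_s:=u(s,\cdot)$ and $\tau':=\frac{d}{ds}\tau$. Hamiltonian vector fields are given by $dH=\omega(\cdot,X_H)$, where $\omega=d\lambda$. The symbol $\|\cdot\|$ is the $L^2$ norm over $S^1$, and $C$ is a constant which may change from line to line.
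\end{convention}

\subsection{Outline}

\textbf{Section~\ref{sec:functional} ``Rabinowitz action functional with delay''.}
We define delay functions and bound the multiplier by the action and a subquadratic power of the gradient.

\medskip
\textbf{Section~\ref{sec:networks} ``Gradient flows on networks''.}
We introduce the equations and prove the energy identities. The main result is Theorem~\ref{thm:apriori}: a lower bound on the asymptotic actions bounds the whole solution.

\medskip
\textbf{Section~\ref{sec:linear} ``Linearized operators''.}
We treat Fredholm theory and gluing, and prove transversality with a fixed almost complex structure.

\medskip
\textbf{Section~\ref{sec:TQFT} ``Topological quantum field theory''.}
We prove Theorem~\ref{thm:A}. The key step freezes the multiplier on a neck, so that two cores merge into one.

\medskip
\textbf{Section~\ref{sec:comparison} ``Comparison with $V$-shaped symplectic homology''.}
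Hybrid cylinders give a triangular chain isomorphism. Sliding their transition region across a pair of pants proves Theorem~\ref{thm:B}.

\medskip
\textbf{Section~\ref{sec:orbits} ``Periodic orbits with delay''.}
We prove Corollary~\ref{cor:C}.

\subsection{Motivation and general perspective}

In~\cite{FW22} the metric on the line of multipliers is scaled by $\eps^2$, so the multiplier evolves by $\tau'=-\eps^{-2}\Hh$. In the adiabatic limit $\eps\to0$ the multiplier disappears from the equation, and one hopes to concatenate loops. Our networks carry a weight $\chi$ which plays the role of $\eps^{-2}$ and varies along the surface. Near the cores we use the opposite extreme $\chi=0$. There the multiplier is frozen and the equation is local, so it makes sense on any Riemann surface.

Genus zero is the natural range of the theory. Adding a handle amounts to taking a trace over $\RFC(\fa)$, which is in general an infinite sum. Correspondingly, our a priori estimate uses that every neck separates the surface.

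\section{Rabinowitz action functional with delay}\label{sec:functional}

\subsection{Liouville geometry}\label{sec:geometry}

The flow of $\Lambda$ embeds the symplectization $(0,\infty)\times\Sigma$ in $M$. There $\lambda=r\alpha$, where $\alpha=\lambda|_\Sigma$. Extend $r$ by zero to all of $M$.

Fix an $\omega$-compatible almost complex structure $J$ which is cylindrical on $\{r\ge1\}$. That is, it is invariant under the Liouville flow, preserves the contact planes, and maps $\Lambda$ to the Reeb field. Norms and gradients refer to $G=\omega(\cdot,J\cdot)$. Fix also a metric $G_0$ equal to $G/r$ on $\{r\ge1\}$. Then $G_0\le CG$, and $\Lambda$ is bounded for $G_0$.

Let $H$ be a smooth non-decreasing function of $r$, constant for $r\le\frac14$ and equal to $r-1$ for $r\ge\frac12$. Then
\begin{equation}\label{eq:H}
 dH(\Lambda)-H\ge\tfrac12 .
\end{equation}

\subsection{Delay functions}

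\begin{definition}\label{def:delay}
A \textbf{delay function} is a function of the form
\[
 \Ff(v,\tau)=\Psi\Bigl(\tau,\int_0^1P\bigl(t,v(t+d_1),\dots,v(t+d_m)\bigr)\,dt\Bigr).
\]
Here $d_i\in S^1$, and $P\colon S^1\times M^m\to\mathbb H$ and $\Psi\colon\R\times\mathbb H\to\R$ are smooth, for some real Hilbert space $\mathbb H$. We require that $P$, $\Psi$ and all their derivatives are bounded, using $G_0$ on $M$. In a smooth family of delay functions, $\Psi$ depends on further parameters in the same way.
\end{definition}

This class is closed under sums and under time reversal. It contains discrete delays and mean field interactions. It also contains distributed delays $\iint P(t-t',v(t),v(t'))\,dt\,dt'$ with compactly supported $P$, as one sees by expanding $P$ in a rapidly converging series of products. The chain rule gives two properties.

\begin{itemize}
\item[(D1)] The functions $\Ff$, $\p_\tau\Ff$ and $d\Ff(\Lambda)$ are bounded, and the vector field $\nabla_v\Ff$ is pointwise bounded for $G_0$.
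\item[(D2)] The value of $\nabla_v\Ff$ at $t$ is a smooth function of $t$, of $\tau$, of the finitely many points $v(t+d_i-d_j)$, and of the integral of $P$.
\end{itemize}

The $L^2$ gradient of $\Aa=\Aa_\fa$ has the components
\[
 \nabla_v\Aa=J\dot v+\tau\nabla\Hh(v)+\nabla_v\Ff,\qquad \p_\tau\Aa=\Hh(v)+\p_\tau\Ff .
\]
Since $H-r$ and $\Pp$ are bounded, we have
\begin{equation}\label{eq:mean-r}
 \int_0^1r(v)\,dt\le C+|\p_\tau\Aa(v,\tau)| .
\end{equation}

\subsection{Bounding the multiplier}

\begin{lemma}[Fundamental inequality]\label{le:fund}
At every point $(v,\tau)$,
\[
 |\tau|\le C\bigl(1+|\Aa|+\|\nabla\Aa\|^{3/2}\bigr).
\]
The constant depends only on the infimum in Hypothesis~\ref{hyp} and on the bounds in {\rm(D1)} for $\Pp$ and $\Ff$.
\end{lemma}

\begin{proof}
The derivative of $\int v^*\lambda$ in the direction $\Lambda$ is $\int v^*\lambda$. Hence
\begin{equation}\label{eq:Liouville}
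 \tau\bigl(d\Hh(v)\Lambda-\Hh(v)\bigr)=\langle\nabla_v\Aa,\Lambda\rangle-\Aa+\Ff-d\Ff(\Lambda).
\end{equation}
We have $|\Lambda|^2=r$ on $\{r\ge1\}$. So \eqref{eq:mean-r} gives $\|\Lambda(v)\|^2\le C(1+\|\nabla\Aa\|)$. Now apply Cauchy--Schwarz and Hypothesis~\ref{hyp}.
\end{proof}

\begin{lemma}[Palais--Smale]\label{le:PS}
If $\|\nabla\Aa(v_\nu,\tau_\nu)\|\to0$ and $\tau_\nu$ is bounded, then a subsequence converges in $W^{1,2}$ to a critical point.
\end{lemma}

\begin{proof}
By~\eqref{eq:mean-r} all the loops meet a fixed compact set. By (D1) their derivatives are bounded in $L^2$ for the complete metric $G_0$. So a subsequence converges uniformly. By the formula for $\nabla_v\Aa$ it then converges in $W^{1,2}$.
\end{proof}

Critical points are smooth by (D2). If $\Aa$ is Morse, the two lemmas show that only finitely many of them have action in a given bounded interval.

\section{Gradient flows on networks}\label{sec:networks}

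\subsection{Networks and Kirchhoff's law}

\begin{definition}
A \textbf{network} $\fS$ consists of a Riemann sphere $S$ with $k\ge1$ numbered punctures and of the following.
\begin{itemize}
\item[a)] Finitely many holomorphically embedded cylinders $(s_e^-,s_e^+)\times S^1$ with disjoint closures, the \textbf{necks}. Their infinite ends are the punctures. The components of their complement are compact surfaces with smooth boundary, the \textbf{cores}.
\item[b)] On each neck a smooth \textbf{weight} $\chi(s)\in[0,1]$ and a smooth path of data $\fa_s=(\Hh_s,\Ff_s)$, subject to three conditions. Near a finite endpoint, $\chi=0$ and $\fa_s=(\Hh_0,0)$. Near the $i$-th puncture, with $s\to+\infty$, we have $\chi=1$ and $\fa_s=\fa_i$. Finally $\chi=1$ wherever $\p_s\Hh_s\ne0$.
\item[c)] For each core $Y$, with the adjacent necks oriented away from $Y$, a linear map $\beta_Y$. It assigns to each tuple $(\tau_e)$ with $\sum\tau_e=0$ a closed one-form on $Y$ which equals $\tau_e\,dt$ near the $e$-th boundary circle.
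\end{itemize}
A neck may be reoriented by $(s,t)\mapsto(-s,-t)$. This replaces $\fa_s$ by $\bar\fa_{-s}$ and $\tau$ by $-\tau$.
\end{definition}

A core is planar, so periods identify $\mathrm H^1(Y;\R)$ with the tuples of sum zero. Hence the maps $\beta_Y$ exist and form an affine space.

A \textbf{solution} consists of a smooth map $u\colon S\to M$ and a function $\tau=\tau_e(s)$ on each neck. With $\Aa_s:=\Aa_{\fa_s}$ we require on the necks
\begin{equation}\label{eq:neck}
 \p_su+\nabla_v\Aa_s(u_s,\tau)=0,\qquad \tau'+\chi\,\p_\tau\Aa_s(u_s,\tau)=0 .
\end{equation}
Thus $\tau_e$ is constant near each finite endpoint. For these constants we require on each core
\begin{equation}\label{eq:core}
 \sum_e\tau_e=0,\qquad \bigl(du-X_H\otimes\beta_Y(\tau)\bigr)^{0,1}=0 .
\end{equation}
At the $i$-th puncture $(u_s,\tau)$ is to converge in $C^\infty$ to a critical point $x_i$ of $\Aa_{\fa_i}$.

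Near the boundary of a core both equations for $u$ read $\p_su+J(\p_tu-\tau_eX_H)=0$, so they fit together. They are invariant under reorienting necks. The \textbf{trivial cylinder} is the network $\R\times S^1$ with $\chi\equiv1$ and $\fa_s\equiv\fa$. Its data are $\fa$ and $\bar\fa$, and its solutions are the downward gradient flow lines of $\Aa_\fa$.

\subsection{Energy}

For a solution put
\begin{gather*}
 A(s):=\Aa_s(u_s,\tau(s)),\qquad \Ee(s):=\|\p_su\|^2+\chi\,(\p_\tau\Aa_s)^2,\\
 E_Y:=\tfrac12\int_Y|du-X_H\otimes\beta_Y(\tau)|^2 .
\end{gather*}
The \textbf{energy} $E$ is the sum of all $E_Y$ and of the integrals of $\Ee$ over all necks. Reorienting a neck changes the sign of $A$.

\begin{lemma}[Energy identities]\label{le:energy}
Let $A_e$ be the actions on the boundary circles of a core $Y$, with the necks oriented away from $Y$. Then
\begin{equation}\label{eq:energy-core}
 \sum_eA_e=-E_Y\le0 .
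\end{equation}
On a neck,
\begin{equation}\label{eq:energy-neck}
 A'=-\Ee+\tau\,\p_s\Hh_s+\p_s\Ff_s\le-\tfrac12\Ee+\Gamma(s)(1+|A|),
\end{equation}
where $\Gamma=C(\mu+\mu^4+\sup|\p_s\Ff_s|)$ and $\mu(s)=\sup|\p_s\Hh_s|$.
\end{lemma}

\begin{proof}
Write $\beta=\beta_Y(\tau)$. By~\eqref{eq:core} the energy density on $Y$ is $u^*\omega-d(H(u))\wedge\beta$. As $\beta$ is closed, this equals $d(u^*\lambda-H(u)\beta)$. Stokes' theorem gives~\eqref{eq:energy-core}.

The equality in~\eqref{eq:energy-neck} is the chain rule. Where $\mu\ne0$ we have $\chi=1$, so $\Ee=\|\nabla\Aa_s\|^2$. There Lemma~\ref{le:fund} gives $\mu|\tau|\le C\mu(1+|A|+\Ee^{3/4})$. Young's inequality $C\mu\Ee^{3/4}\le\frac12\Ee+C'\mu^4$ completes the proof.
\end{proof}

If $\Hh_s\equiv\Hh_0$ on all necks, then adding up the identities gives
\begin{equation}\label{eq:filtration}
 E+\sum_i\Aa_{\fa_i}(x_i)\le\sum_e\int\sup|\p_s\Ff_s|\,ds .
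\end{equation}

\subsection{A priori estimates}

We call a family of networks \textbf{tame} in two cases. The first is a compact smooth family. The second is a \textbf{stretching family}, in which a cylinder of length $R\in[0,\infty)$ is inserted in a neck, at a place where $\chi=1$ and $\fa_s$ is constant and regular. The other data may depend on $R$ if they converge exponentially, with all derivatives, as $R\to\infty$. The data at the punctures are fixed and regular. In a tame family $\int\Gamma\,ds$ is uniformly bounded.

\begin{theorem}[Uniform a priori bounds]\label{thm:apriori}
Fix a tame family and $c\in\R$. For the solutions all of whose asymptotic actions are $\ge c$, there are uniform bounds on $|A|$, on $E$, on $|\tau|$, on $r(u)$, and on each derivative of $(u,\tau)$.
\end{theorem}

\begin{proof}
\textbf{Step 1. Action and energy.}
Let $\psi(y):=\operatorname{sign}(y)\log(1+|y|)$. By~\eqref{eq:energy-neck} we have $\psi(A)'\le\Gamma$. So on any oriented neck
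\begin{equation}\label{eq:Gronwall}
 \psi(A(s_1))\ge\psi(A(s_2))-\textstyle\int\Gamma,\qquad s_1\le s_2 .
\end{equation}
Since $S$ has genus zero, an oriented neck separates $S$ into a part ahead and a part behind. We bound $A$ from below by induction on the number of cores ahead.

If there is none, the neck runs to a puncture and~\eqref{eq:Gronwall} applies. Otherwise it runs into a core. By~\eqref{eq:energy-core} the action at its forward end is at least the sum of the initial actions of the other necks leaving that core. These necks have fewer cores ahead, so their actions are bounded below. Now apply~\eqref{eq:Gronwall} again.

The lower bound for the opposite orientation is an upper bound for $A$. With $|A|$ bounded, Lemma~\ref{le:energy} bounds $E$.

\medskip\noindent
\textbf{Step 2. Multipliers.}
On a neck, Cauchy--Schwarz gives
\[
 |\tau(s_2)-\tau(s_1)|^2\le E\int_{s_1}^{s_2}\chi\,ds .
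\]
Each unit interval on which $\chi=1$ contains a point with $\Ee\le E$. At that point Lemma~\ref{le:fund} bounds $\tau$. So $\tau$ is bounded on the unbounded necks, and on the stretched neck when $R\ge1$.

On every other neck the oscillation of $\tau$ is bounded. Kirchhoff's law expresses the value at its forward end as a sum of values on necks with fewer cores ahead. Induction bounds $\tau$ everywhere.

\medskip\noindent
\textbf{Step 3. Image.}
Cover $S$ by holomorphic coordinate discs of uniform size. On such a disc the equation is
\begin{equation}\label{eq:local}
 \p_su+J\p_tu=V,
\end{equation}
where the vector field $V$ along $u$ is bounded for $G_0$, by Step~2 and (D1).

Put $y:=\max\{\log r(u),0\}$. The energy bound shows that $dy$ is bounded in $L^2$ on each disc. By~\eqref{eq:mean-r}, $y$ is bounded in $L^1$ on each unit cylinder where $\chi=1$. Every disc is joined to such a cylinder by a chain of boundedly many overlapping discs. By the Poincar\'e inequality, $y$ is therefore bounded in $L^1$ on each disc.

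On the open set $U=\{y>0\}$ we use $d\log r\circ J=-\alpha$. Equation~\eqref{eq:local} gives
\[
 \p_sy=\alpha(\p_tu)+\theta_1,\qquad \p_ty=-\alpha(\p_su)+\theta_2,
\]
where $\theta:=(d\log r(V),\alpha(V))$ is bounded. Let $\pi$ be the projection to the contact planes. Then
\[
 d\alpha(\p_su,\p_tu)=|\pi\p_su|_{G_0}^2-G_0(\pi\p_su,\pi V)\ge-\tfrac14|V|^2_{G_0}.
\]
Hence $\Delta y\ge-C+\operatorname{div}\theta$ on $U$.

Extend $\theta$ by zero, and solve $\Delta\varphi=C-\operatorname{div}\theta$ on the disc with zero boundary values. The $W^{1,p}$ estimate for $p>2$ shows that $\varphi$ is continuous, with a uniform bound $|\varphi|\le C_1$. The function $\max\{y+\varphi-C_1-1,0\}$ is subharmonic on $U$ and vanishes near the complement of $U$. So it is subharmonic on the disc. It is at most $y$, and the mean value inequality bounds $y$ at the center.

\medskip\noindent
\textbf{Step 4. Derivatives.}
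Now $u$ stays in a compact set, so $\tau'$ is bounded. By (D2),
\[
 |V|\le C,\qquad|\nabla V|\le C\bigl(1+\sup\nolimits_S|du|\bigr).
\]
Suppose $R_\nu:=\sup_S|du_\nu|\to\infty$ along a sequence of solutions. Rescale by $R_\nu$ at points where $|du_\nu|\ge R_\nu/2$. The rescaled right hand side of~\eqref{eq:local} tends to zero in $C^1$. So a subsequence converges in $C^1_{\rm loc}$ to a non-constant $J$-holomorphic plane of finite energy with relatively compact image. It extends to a sphere, which is impossible as $\omega$ is exact.

Thus $du$ is bounded. By (D2), a $W^{j,p}$ bound for $(u,\tau)$ on a compact subcylinder gives a $W^{j,p}$ bound for $V$ and $\tau'$ on the same subcylinder. On the cores the equation is local. Elliptic bootstrapping bounds all derivatives.
\end{proof}

\section{Linearized operators}\label{sec:linear}

\subsection{Fredholm property and gluing}\label{sec:Fredholm}

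Fix $p>2$. We regard \eqref{eq:neck} and the second equation of~\eqref{eq:core} as a section of an $L^p$ bundle. Its base is the manifold of $W^{1,p}$ pairs $(u,\tau)$ with given asymptotics whose endpoint values satisfy Kirchhoff's law. The section is smooth by (D2). Let $D$ be its linearization at a solution.

On a core, $D$ is a Cauchy--Riemann operator plus a term of finite rank. On a neck, in a unitary trivialization, it acts on $\zeta=(\xi,\ell)$ by
\begin{equation}\label{eq:D}
 D\zeta=\p_s\zeta+(J_0\p_t\xi,0)+B(s)\zeta .
\end{equation}
By (D2), the operator $B(s)$ is built from multiplication by smooth functions, shifts in $t$, and integration over $t$. So it is bounded on $L^q(S^1,\R^{2n})\oplus\R$ for every $q$, and also on the Sobolev spaces over $S^1$. It \emph{commutes with functions of $s$}. At a puncture, $J_0\p_t+B(s)$ converges to the Hessian, which is self-adjoint and invertible.

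\begin{proposition}[Fredholm theory and gluing]\label{prop:standard}
Consider a tame family.
\begin{itemize}
\item[\rm a)] Solutions converge exponentially at the punctures. The operator $D$ is Fredholm, and its index is additive under breaking.
\item[\rm b)] A sequence of solutions with fixed asymptotics has a subsequence which converges to a broken solution. Breaking occurs only at punctures and at an infinitely stretched neck.
\item[\rm c)] A once broken solution with two regular rigid pieces is the limit of exactly one end of the corresponding one-dimensional moduli space.
\end{itemize}
\end{proposition}

\begin{proof}
Part b) follows in the usual way from Theorem~\ref{thm:apriori} and the finiteness of the critical set in bounded action intervals. Parts a) and c) are the basic theorems of Floer theory; see~\cite{Sal99,AD14}, and~\cite{Sch95} for punctured surfaces. Equations coupled to a multiplier are treated in~\cite{CF09,BO10}. The term of order zero enters the proofs through the following four facts, which we verify.

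\emph{Local estimate.} For nested compact subcylinders $Z'\Subset Z$,
\[
 \|\zeta\|_{W^{1,p}(Z')}\le C\bigl(\|D\zeta\|_{L^p(Z)}+\|\zeta\|_{L^p(Z)}\bigr).
\]
This follows from the estimate for $\p_s+J_0\p_t$, because $B(s)$ is bounded on each slice. Near a core it is the usual estimate up to a compact term.

\emph{Invertibility at infinity.} The limit operator at a puncture is invertible from $W^{1,2}$ to $L^2$ by the spectral theorem. The passage to $p>2$ in~\cite[\S2.3]{Sal99} uses only this spectral decomposition and the local estimate. We have $[D,\rho]=\rho'$ for cut-off functions $\rho(s)$. So parametrices and right inverses can be patched as usual. This gives the Fredholm property, additivity of the index, and right inverses along preglued solutions which are bounded uniformly in the neck length.

\emph{Exponential decay.} Along a flow line $w=(u,\tau)$, the field $\zeta=\p_sw$ solves $D\zeta=0$. While $w$ is $C^\infty$ close to a critical point, $B(s)$ is close to its value there and $B'(s)$ is small, both in operator norm. Hence $\frac{d^2}{ds^2}\|\zeta\|^2\ge\delta^2\|\zeta\|^2$. This gives exponential decay at punctures and along long necks. It makes the pregluing error small, and it shows that all solutions near the broken one arise by gluing.

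\emph{Quadratic estimate.} By (D2), the second derivative of the non-local terms on a slice, in directions $\zeta_1$ and $\zeta_2$, has $L^p$ norm at most $C\|\zeta_1\|_{L^\infty}\|\zeta_2\|_{L^p}$. Integrating over $s$ gives the estimate needed for Newton's method, uniformly in the neck length.
\end{proof}

We also need unique continuation, due to Agmon and Nirenberg~\cite{AN67}. Let $L$ be self-adjoint on a Hilbert space, and let $\zeta$ be a smooth path in its domain with $\|\zeta'+L\zeta\|\le C\|\zeta\|$ on an interval. If $\zeta$ vanishes at one point, it vanishes identically. By~\eqref{eq:D} this applies, on any neck, to the kernel of $D$ and of its formal adjoint.

\subsection{Transversality}

Fix a $C^1$ dense sequence $P_i$ in $C_c^\infty(S^1\times M)$, and put $y_i(v):=\int_0^1P_i(t,v(t))\,dt$. Together with $\tau$, the functions $y_i$ separate points and tangent vectors. A \textbf{cylinder function} is a function $g(\tau,y_1,\dots,y_N)$ with $g$ smooth and compactly supported. Fix a countable family $\Ff_j$ of these such that every $g$ is a $C^1$ limit of members supported in any given neighborhood of its support.

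If $\eps_j>0$ decrease fast enough, then $\sum c_j\eps_j\Ff_j$ is a delay function for all $(c_j)\in\ell^1$. Indeed, take for $P$ the $\ell^2$-valued map whose components are the $P_i$ times rapidly decreasing constants. The word \emph{generic} refers to Banach spaces of this kind and to the Sard--Smale theorem.

\begin{proposition}[Regular data]\label{prop:regular-data}
Every datum has arbitrarily small regular perturbations.
\end{proposition}

\begin{proof}
\textbf{Step 1. Morse.}
If $\zeta\ne0$ lies in the kernel of a Hessian, then $d\Ff_j(\zeta)\ne0$ for some $j$. So the universal critical set is cut out transversally, and a generic perturbation is Morse.

\medskip\noindent
\textbf{Step 2. Morse--Smale.}
Let $\Aa$ be Morse. Keep only those $\Ff_j$ whose $g$ has support disjoint from the image of the critical set. By Lemma~\ref{le:PS}, $\|\nabla\Aa\|$ is bounded below on the support of each of them. Shrink $\eps_j$ so that $\eps_j\|\nabla\Ff_j\|\le\frac12\|\nabla\Aa\|$ everywhere. Perturbations with $\sum|c_j|<1$ then change neither the critical points nor their Hessians.

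Let $w$ be a non-constant connecting flow line of such a perturbation, and let $\zeta\neq0$ lie in the cokernel of $D$. By unique continuation, $\zeta$ and $\p_sw$ vanish nowhere. Their inner product is constant in $s$ and decays, so it is zero. Hence they are linearly independent.

The action strictly decreases along $w$, and $w$ extends continuously to $[-\infty,\infty]$. So for large $N$ the map $\pi=(\tau,y_1,\dots,y_N)$ has the following properties.
\begin{itemize}
\item The vectors $d\pi\,\zeta(0)$ and $d\pi\,\p_sw(0)$ are linearly independent.
\item $\pi(w(s))\ne\pi(w(0))$ for all $s\ne0$ in $[-\infty,\infty]$.
\item $\pi(w(0))$ is not the image of a critical point.
\end{itemize}
For the last property, note that only finitely many critical points have a multiplier near $\tau(0)$.

Choose coordinates $z_i$ near $\pi(w(0))$ in which $\pi\circ w$ is the $z_1$-axis and $dz_2(d\pi\,\zeta(0))>0$. Let $g$ be $z_2$ times a non-negative bump function with small support around $\pi(w(0))$. Then $\int d(g\circ\pi)\,\zeta\,ds>0$, and the same holds for one of the $\Ff_j$ we kept. So the universal linearization is onto.
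\end{proof}

A network, or a family of networks, is \textbf{regular} if the linearization is onto at every solution. In a family the linearization includes the parameter.

\begin{proposition}[Regular networks]\label{prop:regular-networks}
Fix a compact interval with $\chi=1$ in one unbounded neck. A generic perturbation of $\Ff_s$ supported in this interval makes a network regular. The same holds for tame one-parameter families, relative to regular endpoints.
\end{proposition}

\begin{proof}
We perturb by sums of terms $\rho(s)\Ff_j$, with $\rho$ from a countable dense set. Let $\zeta=(\eta,m)$ annihilate the image of the universal linearization. Here $\eta$ is dual to the equation for $u$, and $m=(m_e)$ is dual to the equations for the multipliers. By elliptic regularity $\zeta$ is smooth. Varying $\rho$ and $j$ shows that $\zeta=0$ on the chosen interval. By unique continuation $\zeta=0$ on the whole neck.

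Suppose $\zeta=0$ on a neck adjacent to a core $Y$. Near $Y$ we have $\chi=0$, so $\eta$ solves a homogeneous Cauchy--Riemann equation there. It vanishes on an open set, hence on a neighborhood of $Y$. Then each $m_e$ is constant near $Y$.

Now test $\zeta$ against variations $\ell_e$ of the multipliers supported near $Y$. This gives $\sum m_e\ell_e=0$ for all endpoint values with $\sum\ell_e=0$. So all $m_e$ are equal, and one of them is zero. Thus $\zeta$ vanishes near $Y$ on every adjacent neck, and then on these necks. As $S$ is connected, $\zeta=0$.

For families, let $\rho$ depend on the parameter as well, with exponential decay in the stretching case.
\end{proof}

\section{Topological quantum field theory}\label{sec:TQFT}

\subsection{Complexes and bounded tensors}

Let $\fa$ be regular. Let $n(y,x)$ count the rigid unparametrized flow lines from $y$ at $s=-\infty$ to $x$ at $s=+\infty$, and put $\p x:=\sum_yn(y,x)\,y$. This operator increases the action, so it is defined on $\RFC(\fa)$. Proposition~\ref{prop:standard} gives $\p^2=0$.

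Time reversal is an isometry of the $L^2$ metric. So $\bar\fa$ is regular too, and
\begin{equation}\label{eq:self-dual}
 n_{\bar\fa}(\bar x,\bar y)=n_\fa(y,x).
\end{equation}
A linear form on $\RFC(\fa)$ is \textbf{continuous} if it vanishes on all chains of sufficiently large action. Such a form is a function on the critical set whose support has action bounded above. Under time reversal it becomes an element of $\RFC(\bar\fa)$. By~\eqref{eq:self-dual} this correspondence is an isomorphism of complexes.

The differential of a bounded tensor is
\[
 \delta T(x_1,\dots,x_k):=\sum_iT(x_1,\dots,\p x_i,\dots,x_k).
\]

\begin{lemma}[Contraction]\label{le:contraction}
For bounded tensors $T$ and $T'$, the sum $\sum_yT(x,y)\,T'(\bar y,x')$ is finite and defines a bounded tensor. Contraction is compatible with $\delta$.
\end{lemma}

\begin{proof}
Let all entries of the tuples $x$ and $x'$ have action $\ge c$, where $c\le0$, and consider a non-zero term. One of $y$ and $\bar y$ has non-negative action, say $y$. Then $(x,y)$ lies in a finite set depending only on $c$. So the action of $\bar y$ is bounded below, and $(\bar y,x')$ lies in a finite set too. This proves the first assertion.

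The function $(\bar y,x)\mapsto n(y,x)$ is a bounded tensor, and $\delta$ is a sum of contractions with it. So $\delta$ preserves boundedness. In the Leibniz rule, the two terms in which $\p$ acts on a contracted argument agree by~\eqref{eq:self-dual}, and they cancel.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

\textbf{Step 1. Definition of $T_\fS$.}
Take disjoint punctured discs as necks and their complement as the only core. On the $i$-th neck first raise $\chi$ to $1$, then interpolate linearly from $(\Hh_0,0)$ to $\fa_i$. Make this network regular by Proposition~\ref{prop:regular-networks}.

For any regular network let $T_\fS(x_1,\dots,x_k)$ be the number of solutions of index zero. It is finite by Proposition~\ref{prop:standard}. By Theorem~\ref{thm:apriori}, a lower bound on the asymptotic actions of a solution implies an upper bound. So $T_\fS$ is a bounded tensor. Counting the ends of the one-dimensional moduli spaces gives $\delta T_\fS=0$.

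In the same way, the rigid solutions in a regular path of networks from $\fS_0$ to $\fS_1$ define a bounded tensor $T$ with $\delta T=T_{\fS_0}+T_{\fS_1}$.

\medskip\noindent
\textbf{Step 2. Merging cores.}
Call a bounded neck \textbf{idle} if $\chi\equiv0$ and $\fa_s\equiv(\Hh_0,0)$ on it. Its multiplier is constant. By Kirchhoff's law it is a linear function of the other multipliers at either adjacent core.

The two laws at these cores therefore reduce to a single law for the union $Y$ of both cores and the neck. The forms on the two cores and the form $\tau\,dt$ on the neck fit together to a map $\beta_Y$. So we may declare $Y$ to be a core. This changes neither the solutions nor their regularity.

\medskip\noindent
\textbf{Step 3. Invariance.}
Any two choices of $(\chi,\fa_s)$ on a neck, with the same data at its punctures, are joined by a path. First raise both weights to a common weight which is $1$ wherever one of the two paths $\Hh_s$ moves. Then interpolate the data linearly, which preserves Hypothesis~\ref{hyp}.

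In particular, we can make every bounded neck idle and merge it by Step~2. If the network is a single neck $\R\times S^1$, we make a piece of it idle and declare that piece a core. So every network can be brought to one with a single core.

The space of spheres with $k$ numbered disjoint parametrized discs is connected, and the choices of $\beta_Y$ form an affine space. So any two networks with a single core and the same data at the punctures are joined by a path. Proposition~\ref{prop:regular-networks} makes all intermediate networks and paths regular, by perturbing an unbounded neck only. Now Step~1 proves (ii).

\medskip\noindent
\textbf{Step 4. Gluing.}
Identify the last end of $\fS$ with the first end of $\fS'$ by $(s,t)\sim(R-s,-t)$, for large $R$. The data match, since one is the reverse of the other. This is a stretching family of networks, and we make it regular.

Rigid solutions of the family cannot escape to $R=\infty$. Their limit would have total index $-1$, whereas all its pieces are regular. So they define a tensor $T$, which is bounded by Theorem~\ref{thm:apriori}.

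The one-dimensional moduli spaces have ends of three types: the initial value of $R$, breaking at a puncture, and $R=\infty$. By Proposition~\ref{prop:standard}, the ends of the last type are counted by the contraction. So $\delta T$ is the sum of the contraction and the tensor of the initial network. With Step~3 and Lemma~\ref{le:contraction} this proves (iii).

\medskip\noindent
\textbf{Step 5. Duality and filtration.}
The trivial cylinder of a regular datum is a regular network. Its solutions of index zero are the constant flow lines, because any other flow line has $\p_sw\in\ker D$. So its tensor is $\langle x,\bar y\rangle=\delta_{xy}$. The equations do not involve the numbering of the punctures. Together with~\eqref{eq:self-dual} this proves (i).

For (iv), let $\Ff_s$ on the $i$-th neck be a monotone cut-off function times $\Ff_i$, plus a small generic term. Then apply~\eqref{eq:filtration}.
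\qed

\section{Comparison with $V$-shaped symplectic homology}\label{sec:comparison}

\subsection{Action windows}

In this section the constraint is $\Hh_0$. The critical values of the unperturbed functional are zero and plus or minus the periods of the closed Reeb orbits. They form a closed nowhere dense set. A \textbf{window} is a compact interval $I$ whose endpoints are not in this set. We consider finitely many windows at a time, and \emph{small} means small enough for these.

For small regular $\Ff$, let $\RFH^I$ be the homology of the subquotient complex spanned by the critical points with action in $I$. By Lemmas~\ref{le:fund} and~\ref{le:PS} the critical values stay away from the endpoints of $I$. By~\eqref{eq:filtration} the maps and homotopies of Section~\ref{sec:TQFT} can be chosen to respect windows. So $\RFH^I$ is independent of $\Ff$, and there are products
\begin{equation}\label{eq:window-product}
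 \RFH^{[a,b]}\otimes\RFH^{[a',b']}\to\RFH^{[a+a',\,\min\{a+b',\,a'+b\}]}.
\end{equation}
The subquotients are finite dimensional, so homology commutes with their inverse limits. Passing from one fixed $\Ff$ to small ones shifts actions by a bounded amount, again by~\eqref{eq:filtration}. Hence, as rings,
\begin{equation}\label{eq:limit}
 \RFH=\varinjlim_{a\to-\infty}\ \varprojlim_{b\to\infty}\RFH^{[a,b]} .
\end{equation}

We recall the $V$-shaped theory from~\cite{CFO10} and~\cite[\S10]{CO18}, with the sign of the action reversed. Let $\HF^I(K)$ be the Floer homology of $-\int v^*\lambda+\int K(v)\,dt$ in the window $I$. Then $\SH^I$ is the direct limit of $\HF^I(K)$ under monotone continuation maps. The limit runs over the non-degenerate Hamiltonians which are negative on $\Sigma$ and linear in $r$ at infinity. The group $\SH(\Sigma)$ is the double limit of the $\SH^I$ as in~\eqref{eq:limit}. Its product is induced by the pair-of-pants maps $\HF(K)\otimes\HF(K)\to\HF(2K)$, on windows as in~\eqref{eq:window-product}.

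Let $\kappa$ be large and not a period, let $\eps>0$ be small, and put $\rho_0:=\eps/\kappa$. Choose an even function $h$ with
\[
 h(0)=-\eps,\qquad h''>0\text{ on }(-\rho_0,\rho_0),\qquad h'=\kappa\text{ on }[\rho_0,\infty).
\]
We use the Hamiltonians $K:=h(H)$. They satisfy
\begin{equation}\label{eq:V}
 K\ge\kappa|H|-2\eps .
\end{equation}
As $\kappa\to\infty$ and $\eps\to0$, their small perturbations are cofinal. By~\cite{FHS95}, Floer's equation can be made regular by perturbing the Hamiltonian and keeping $J$.

\subsection{Hybrid networks}

A \textbf{hybrid network} has one output and $k\in\{1,2\}$ inputs. It is a cylinder or a pair of pants with one core. Orient the necks from the output towards the inputs. Put $m_e:=k$ on the output neck and $m_e:=1$ on the others.

Choose a smooth function $\sigma$ with values in $[0,1]$. It is constant near the core, a non-decreasing function of $s$ on the necks, $0$ near the output, and $1$ near the inputs. We require $\chi=0$ wherever $\sigma<1$. On the necks we impose~\eqref{eq:neck} with
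\[
 \Aa_s(v,\tau)=-\int v^*\lambda+\sigma\tau\Hh_0(v)+(1-\sigma)m_e\int_0^1K(v)\,dt+\Ff_s(v,\tau).
\]
On the core we impose Kirchhoff's law $\tau_{\rm out}=\tau_1+\tau_2$ and
\[
 \bigl(du-\sigma X_H\otimes\beta_Y(\tau)-(1-\sigma)X_K\otimes\beta_Y(m)\bigr)^{0,1}=0 .
\]
The perturbation $\Ff_s$ and the integral $\int\sup|\p_s\Ff_s|\,ds$ are small. Near the core $\Ff_s=0$. Where $\sigma=0$, it is an ordinary compactly supported Hamiltonian term.

Near the output, $u$ solves Floer's equation for a regular perturbation of $kK$ and converges to one of its orbits. There $\tau$ is a constant on which no asymptotic condition is imposed. We count only solutions with
\begin{equation}\label{eq:barrier}
 |\tau_e|<m_e\kappa/2\quad\text{on all necks}.
\end{equation}
We consider compact families of hybrid networks, and stretching at places where $\chi=1$ or $\sigma=0$. The functions $\chi$ and $\sigma$ are chosen independently of $K$.

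\begin{lemma}[Hybrid estimates]\label{le:hybrid}
Consider solutions which satisfy~\eqref{eq:barrier} and have asymptotic actions in a fixed bounded range. Then $|\tau|\le C_0$, with $C_0$ independent of $K$. For each $K$ the other bounds of Theorem~\ref{thm:apriori} hold too. Up to a small error, the output action is at least the sum of the input actions.
\end{lemma}

\begin{proof}
The functions $H$ and $K$ Poisson commute, and both forms on the core are closed. So~\eqref{eq:energy-core} still holds. By~\eqref{eq:V} and~\eqref{eq:barrier} we have $\tau H-m_eK\le2m_e\eps$. Hence
\[
 A'\le-\Ee+2m_e\eps\,\sigma'+\sup|\p_s\Ff_s| .
\]
This gives the last assertion, and bounds on $|A|$ and $E$ which are independent of $K$.

Step~2 in the proof of Theorem~\ref{thm:apriori} uses Lemma~\ref{le:fund} only where $\chi=1$. There $\sigma=1$ and $K$ does not occur. So it gives a bound $C_0$ independent of $K$.

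Step~3 bounds $r(u)$ on the closure of $\{\sigma>0\}$, since that set lies within bounded distance of the unit cylinders with $\chi=1$. On $\{\sigma=0\}$ we have Floer's equation for a Hamiltonian linear at infinity, so the usual maximum principle applies. Step~4 is unchanged.
\end{proof}

From now on $\kappa>4C_0$. Then the open condition~\eqref{eq:barrier} is also closed on the moduli spaces, and it creates no new ends. The results of Section~\ref{sec:linear} apply, with the perturbation placed in an input neck. The constant multiplier near the output is just a finite dimensional parameter. So hybrid cylinders define maps
\[
 \Phi_K\colon\RFH^I\to\HF^I(K).
\]

Gluing a continuation cylinder to the input gives again a hybrid cylinder. Hence $\Phi_K$ is independent of the choices, by the homotopy argument of Section~\ref{sec:TQFT}.

Next let $K\le K'$, and glue a monotone Floer continuation cylinder to the output. Deform the result to the hybrid cylinder of $K'$, using $(1-\theta)K+\theta K'$ in the region $0<\sigma<1$. These Hamiltonians satisfy~\eqref{eq:V}, so Lemma~\ref{le:hybrid} holds throughout. At the end, \eqref{eq:barrier} selects the same solutions for either slope. So the $\Phi_K$ commute with continuation and induce maps
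\[
 \Phi\colon\RFH^I\to\SH^I .
\]
These commute with changes of the window.

\subsection{The isomorphism}

\begin{proposition}\label{prop:iso}
For large $\kappa$ and small $\eps$, the map $\Phi_K$ is an isomorphism.
\end{proposition}

\begin{proof}
\textbf{Step 1. Matching the critical sets.}
Choose a function $f$ on $\Sigma$, $C^\infty$ close to $1$, such that the closed Reeb orbits on $\{r=f\}$ are non-degenerate. Replace $H$ by a nearby function which equals $r/f-1$ for $|r-1|\le\frac14$ and is unchanged for $|r-1|\ge\frac12$. For $|\tau|\le\kappa$, the resulting changes in $\tau\Hh_0$ and $h(H)$ are small and compactly supported. So they can be regarded as part of $\Ff_s$.

Let $\phi(\tau):=\sup_\rho(\tau\rho-h(\rho))$ be the Legendre transform of $h$ on $[-\kappa/2,\kappa/2]$. It satisfies $|\phi|\le2\eps$ and $|\phi'|\le\rho_0$. Extend it to a $C^1$ small function on $\R$ with compact support. Put
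\[
 \Bb_\sigma(v,\tau):=-\int v^*\lambda+\sigma\bigl(\tau\Hh_0(v)-\phi(\tau)\bigr)+(1-\sigma)\int_0^1h(H(v))\,dt .
\]
Then $\Bb_1$ is a small perturbation of the Rabinowitz functional, and $\Bb_0$ is the action of $K$. For $|\tau|\le\kappa/2$, Young's inequality gives
\begin{equation}\label{eq:Young}
 \p_\sigma\Bb_\sigma=\int_0^1\bigl(\tau H(v)-\phi(\tau)-h(H(v))\bigr)\,dt\le0 .
\end{equation}

An orbit of $K$ with $|H|\ge\rho_0$ has action $\mp\kappa\int(dH(\Lambda)-H)\,dt+O(\eps)$. By~\eqref{eq:H} this is not in $I$. On the other orbits $H$ is a constant $\rho\in(-\rho_0,\rho_0)$, and $\dot v=\tau X_H$ with $\tau:=h'(\rho)$. Their action is $-\tau-\phi(\tau)$.

For $|\tau|\le\kappa/2$ the relation $\tau=h'(\rho)$ is equivalent to $\rho=\phi'(\tau)$. So the orbits with action in $I$ correspond exactly to the critical points of $\Bb_1$ with action in $I$, and the actions agree. These orbits form a closed manifold $\Nn$, which consists of a copy of $\Sigma$ and finitely many circles.

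\medskip\noindent
\textbf{Step 2. Hessians.}
At a point of $\Nn$ put $h'':=h''(\rho)>0$. The Hessian of $\Bb_\sigma$ is
\begin{equation}\label{eq:Hessian}
 Q_\sigma(\xi,\ell)=Q_0(\xi)-\frac{\sigma}{h''}\int_0^1\bigl(h''dH(\xi)-\ell\bigr)^2dt .
\end{equation}
Substituting $\ell=h''\int dH(\xi)\,dt$ gives a form $q_\sigma(\xi)$. Its kernel consists of the periodic solutions of
\[
 \dot\xi=\tau\,dX_H\,\xi+h''\Bigl((1-\sigma)\,dH(\xi)+\sigma\int_0^1dH(\xi)\,dt\Bigr)X_H .
\]
For any such solution $dH(\xi)$ is constant in $t$. So the kernel does not depend on $\sigma$. For $\sigma=0$ it is $T\Nn$, because $h''>0$ and the Reeb orbits are non-degenerate.

We break the symmetry as in~\cite{CFHW96}. The evaluation map $(t,v)\mapsto(t,v(t))$ embeds $S^1\times\Nn$ in $S^1\times M$. Transport a Morse function on $\Nn$ to the image, extend it constantly along the fibers of a tubular neighborhood, and cut it off. Call the result $F$, and add $\delta\int F_t(v)\,dt$ to every $\Bb_\sigma$.

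The differential of $F$ vanishes along the critical points of the Morse function. So these remain critical for all $\Bb_\sigma$. For small $\delta>0$ they are the only critical points of $\Bb_0$ and of $\Bb_1$ with action in $I$, by the implicit function theorem.

The forms $q_\sigma$ are a compact family of Fredholm forms with constant kernel $T\Nn$. The added Hessian is non-degenerate on this kernel. So for small $\delta$ the perturbed $q_\sigma$ are non-degenerate for \emph{all} $\sigma\in[0,1]$. Formulas~\eqref{eq:Young} and~\eqref{eq:Hessian} remain valid.

\medskip\noindent
\textbf{Step 3. Constant solutions.}
Use the hybrid cylinder with $\Aa_s=\Bb_{\sigma(s)}$. By~\eqref{eq:Young}, the output action is at least the input action plus the energy. So if the output action does not exceed the input action, the solution is constant. Each generator gives exactly one constant solution. We show that $D$ is invertible there.

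Let $(\xi,\ell)\in\ker D$. Then
\[
 \frac{d}{ds}Q_{\sigma(s)}(\xi,\ell)
 =-2\|\p_s\xi\|^2-2\chi\Bigl(\int_0^1 dH(\xi)\,dt-\frac{\ell}{h''}\Bigr)^2+\sigma'\,\p_\sigma Q_\sigma(\xi,\ell).
\]
By~\eqref{eq:Hessian} all three terms are non-positive. The function $Q_{\sigma(s)}(\xi,\ell)$ tends to zero at both ends, since $Q_0$ does not involve $\ell$. So $\p_s\xi=0$, and hence $\xi=0$. Where $\sigma=1$, the equation for $\xi$ now reads $\ell\,\nabla H=0$. So $\ell=0$ there, and then everywhere by its differential equation.

To compute the index, replace the equation for $\ell$ by
\[
 \ell'+\int_0^1dH(\xi)\,dt-\frac{\ell}{h''}=0,\qquad \ell\in W^{1,p}(\R).
\]
This does not change the index. Indeed, on a compact interval the change is a compact operator. On a half line $(-\infty,s_0]$ where $\sigma=0$, the function $\ell$ does not enter the equation for $\xi$. There both the old and the new equation for $\ell$ are uniquely solvable for any prescribed $\ell(s_0)$.

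The new operator has the form $\p_s+L_{\sigma(s)}$. For $\sigma>0$ the operator $L_\sigma$ is self-adjoint for the metric $\|\xi\|^2+\sigma\ell^2$. For $\sigma=0$ it is triangular with self-adjoint diagonal blocks. Eliminating $\ell$ shows that $L_\sigma$ is invertible, because $q_\sigma$ is non-degenerate.

So the operators $\p_s+L_{\theta\sigma(s)}$ with $\theta\in[0,1]$ are all Fredholm, and the one with $\theta=0$ is invertible. Hence $D$ has index zero. Being injective, it is invertible.

\medskip\noindent
\textbf{Step 4. Conclusion.}
Make all data regular by a further very small perturbation. The generators persist. Order them by their actions before this perturbation.

Consider solutions whose output action does not exceed the input action. As the perturbation tends to zero, they converge to broken solutions of zero energy, that is, to constant ones. By Step~3 and the implicit function theorem, there is exactly one such solution for each generator, and it joins that generator to its partner. So the matrix of $\Phi_K$ is triangular with ones on the diagonal.
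\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

By Proposition~\ref{prop:iso}, $\Phi$ is an isomorphism in every window, hence in the double limit. It remains to prove that
\begin{equation}\label{eq:multiplicative}
 \Phi_{2K}(x\cdot y)=\Phi_K(x)\cdot\Phi_K(y)
\end{equation}
on windows as in~\eqref{eq:window-product}.

Glue the hybrid cylinder of $2K$ to the output of the network which defines our product. This is a hybrid pair of pants with $\sigma=1$ on the core. Infinite neck length corresponds to the left side of~\eqref{eq:multiplicative}. Deform it in three stages.
\begin{enumerate}
\item Shorten the output neck to a fixed length, and lower $\chi$ to zero on it.
\item Lower the value of $\sigma$ on the core from $1$ to $0$. Meanwhile let $\sigma$ rise to $1$ on the initial parts of the input necks, where $\chi=0$.
\item Stretch both input necks to infinite length, at places where $\sigma=0$ and the Hamiltonian is the regular perturbation of $K$.
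\end{enumerate}

In the limit of the last stage, the solutions consist of two hybrid cylinders and a map from the pair of pants. That map solves Floer's equation for $K\otimes\beta_Y(m)$, with small perturbations on the necks. The multipliers do not enter this equation. Kirchhoff's law only determines $\tau_{\rm out}$, which satisfies~\eqref{eq:barrier} automatically. So this limit corresponds to the right side of~\eqref{eq:multiplicative}.

Lemma~\ref{le:hybrid} holds along the whole family. Therefore the rigid solutions of a generic perturbation of the family give a chain homotopy which respects the windows. This proves~\eqref{eq:multiplicative}. A multiplicative bijection preserves the unit, so $\Phi$ is an isomorphism of unital rings. For other constraints, compose it with the continuation isomorphism from Theorem~\ref{thm:A}.
\qed

\section{Periodic orbits with delay}\label{sec:orbits}

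We prove Corollary~\ref{cor:C}. The solutions of~\eqref{eq:delay} are the critical points for the datum $(\Hh,0)$.

Suppose they all satisfy $|\tau|\le T$. In Step~1 of Proposition~\ref{prop:regular-data}, use only cylinder functions supported in $|\tau|<T+1$. By Lemma~\ref{le:PS}, for small perturbations the critical points stay close to the unperturbed ones, so these functions suffice. Step~2 of that proof creates no critical points. We obtain a regular datum with finitely many critical points, whose actions are close to the unperturbed critical values. Then $\SH(\Sigma)\cong\RFH$ is finite dimensional. This proves the second assertion.

For the first assertion put $\Hh^\theta:=(1-\theta)\Hh_0+\theta\Hh$ for $\theta\in[0,1]$. By~\eqref{eq:Liouville}, the critical points of $(\Hh^\theta,0)$ satisfy $|\Aa|\ge c|\tau|$ with a uniform $c>0$. Those with $\tau=0$ have action zero. Those with $\tau\ne0$ are non-constant, since $-\int v^*\lambda=\Aa\ne0$.

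We claim that the non-zero multipliers are bounded away from zero, uniformly in $\theta$. Otherwise there are solutions with $0\ne\tau_\nu\to0$ and $\theta_\nu\to\theta$. By~\eqref{eq:mean-r}, a subsequence of the loops converges to a constant loop $x$ with $\Hh^\theta(x)=0$. Integrate~\eqref{eq:delay} over $S^1$ in a chart and divide by $\tau_\nu$. In the limit we get $\int_0^1\nabla\Hh^\theta(x)(t)\,dt=0$. Hence $d\Hh^\theta(x)\Lambda=0$, which contradicts Hypothesis~\ref{hyp}.

So there is $\delta>0$ such that zero is the only critical value in $[-2\delta,2\delta]$, for every $\theta$. For nearby values of $\theta$ and small perturbations, the continuation maps and their homotopies can be chosen with $\int\Gamma$ small. By~\eqref{eq:Gronwall} they respect the window $[-\delta,\delta]$. The homology in this window is therefore independent of $\theta$. For $\theta=0$ it is
\[
 \SH^{[-\delta,\delta]}\cong\mathrm H_*(\Sigma),
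\]
by Theorem~\ref{thm:B} and~\cite{CFO10}.

If~\eqref{eq:delay} had only solutions with $\tau=0$, the perturbation from the beginning of this section would have all its critical values in $[-\delta,\delta]$. Then $\SH(\Sigma)\cong\RFH\cong\mathrm H_*(\Sigma)$, contrary to the assumption.
\qed

\end{document}
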